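\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\tr}{tr}

\title[A short proof of the vectorial Kato inequality]{A short proof of the sharp vectorial\\ Kato inequality for $p$-harmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the sharp Kato inequality for $p$-harmonic maps due to Gastel, Mazowiecka, and Mi\'skiewicz. The inequality $|S|^2\ge\frac1n|\tr S|^2$ is applied to the Hessian corrected by a term with one free parameter. Three values of the parameter give the three branches of the optimal constant, and the equality case gives one quadratic polynomial that proves sharpness in all of them. As an application, we show that in the middle branch an actual $p$-harmonic map can attain equality at a point, but not on an open set unless it is totally geodesic there.
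\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Every differentiable section $V$ of a bundle with a metric connection satisfies Kato's inequality $|\nabla|V||\le|\nabla V|$ away from its zeros. When $V$ solves an elliptic system, one can often gain a constant factor. Such a gain is behind the curvature estimates of Schoen, Simon, and Yau \cite{SSY} for minimal hypersurfaces, and behind the regularity theorems of Schoen and Uhlenbeck \cite{SU} and of Okayasu \cite{Okayasu} for minimizing harmonic maps into spheres.

For a $p$-harmonic map $u\colon\cM^n\to\cN^d$, that is, a critical point of $\int_\cM|\nabla u|^p$, one asks for the largest $\kappa$ such that
\[
 \kappa\,|\nabla|\nabla u||^2\le|\nabla^2u|^2 .
\]
Okayasu's answer for $p=2$ is $\frac n{n-1}$. For real-valued functions, Chang, Chen, and Wei \cite{CCW} obtained $\min\{1+\frac{(p-1)^2}{n-1},2\}$. For maps, a non-sharp estimate of Gastel \cite{Gastel} was followed by the sharp one of Mazowiecka and Mi\'skiewicz \cite{MM} in dimension $n=2$. The general problem was solved by Gastel, Mazowiecka, and Mi\'skiewicz \cite{GMM}. Write
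\[
 p_*:=1+\frac{n-1}{\sqrt{2n}-1}.
\]
They proved that for $d\ge2$ the best constant is
\begin{equation}\label{eq:kappa}
 \kappa(p,n)=
 \begin{cases}
  1+\dfrac{(p-1)^2}{n-1} & \text{for } 1<p\le p_*,\\[2ex]
  2-\dfrac{(p-\sqrt{2n})^2}{(\sqrt n-\sqrt2)^2} & \text{for } p_*<p<\sqrt{2n},\\[2ex]
  2 & \text{for } p\ge\sqrt{2n}.
 \end{cases}
\end{equation}

The proof in \cite{GMM} diagonalizes $\nabla u$, sorts the entries of the Hessian into $n$ groups, and reduces each group to a quadratic form in two variables. After a rotation, the discriminant of this form leads to a rational function, which is then minimized over an interval. An extremal is found by retracing these steps. The same scheme is used for related inequalities on two-dimensional domains in \cite{MM} and in the recent paper of Mazowiecka, Mi\'skiewicz, and Tokarczuk \cite{MMT}.

In Section~\ref{sec:Kato} we prove the theorem of \cite{GMM}, including sharpness, without any of these reductions. We work in an arbitrary orthonormal basis and expand a single square, which gives an inequality depending on a real parameter $t$. It then remains to substitute three values of $t$.

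Some of the ingredients have a history. Calderbank, Gauduchon, and Herzlich \cite{CGH} and Branson \cite{Branson} obtain refined Kato inequalities for natural linear first-order operators by pairing $\nabla V$ with a projection of a tensor $\xi\otimes V$, and our correction term is of this kind. Discarding a trace-free part after a conformal change of the metric is familiar from Hijazi's eigenvalue estimate \cite{Hijazi}; see Remark~\ref{rem:origin}. The three quantities in our inequality were also compared by Balci, Cianchi, Diening, and Maz'ya \cite[Section~3]{BCDM}, for maps not subject to an equation. Their sharp constant has three branches as well, and the formula for $|B|^2$ in the proof of Lemma~\ref{lem:square} is the quadratic form describing their ellipsoids. What we add is the observation that the $p$-harmonic equation determines the trace of the corrected Hessian for every $t$, and that this alone yields \eqref{eq:kappa}. No result of these papers is used in the proof.

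Section~\ref{sec:equality} applies the equality case to a question raised in \cite{GMM}: whether the middle branch of \eqref{eq:kappa} is sharp for maps that solve the equation on an open set, and not only at one point.

\section{Kato inequality}\label{sec:Kato}

Let $u\colon\cM\to\cN$ be a $p$-harmonic map and let $q$ be a point with $\nabla u(q)\ne0$. As in \cite{GMM}, derivatives at $q$ are understood classically, and $\nabla^2u=\nabla du$ is the covariant Hessian, a symmetric bilinear form on $T_q\cM$ with values in $T_{u(q)}\cN$. Fix any orthonormal basis $e_1,\dots,e_n$ of $T_q\cM$ and put, at $q$,
\[
 A:=\frac{\nabla u}{|\nabla u|},\qquad A_i:=Ae_i,\qquad
 H_{ij}:=\nabla^2u(e_i,e_j),\qquad v:=\nabla|\nabla u|=\sum_i v_ie_i .
\]
Thus $A_i$ and $H_{ij}=H_{ji}$ are vectors in $T_{u(q)}\cN$. We write $|H|^2=\sum_{i,j}|H_{ij}|^2$ and $\tr H=\sum_iH_{ii}$. We shall use only three facts:
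\begin{equation}\label{eq:facts}
 \sum_j|A_j|^2=1,\qquad
 v_i=\sum_j\langle A_j,H_{ij}\rangle,\qquad
 \tr H=-(p-2)Av .
\end{equation}
The first is the normalization of $A$, and it implies $|Av|\le|v|$. The second is the chain rule. The third is the Euler--Lagrange equation $\tr\nabla(|\nabla u|^{p-2}\nabla u)=0$, expanded and divided by $|\nabla u|^{p-2}$.

\begin{lemma}[completing the square]\label{lem:square}
Let $t,r\in\R$ satisfy $nr=p-2+2t$. Then
\begin{equation}\label{eq:square}
 |H|^2\ge(4t-2t^2)\,|v|^2+(nr^2-2t^2)\,|Av|^2 ,
\end{equation}
with equality if and only if
\begin{equation}\label{eq:equality}
 H_{ij}=t(v_iA_j+v_jA_i)-r\,\delta_{ij}Av\qquad\text{for all } i,j.
\end{equation}
\end{lemma}

\begin{proof}
Let $B_{ij}:=v_iA_j+v_jA_i$. By \eqref{eq:facts} and the symmetry of $H$,
\[
 \langle H,B\rangle=2|v|^2,\qquad |B|^2=2|v|^2+2|Av|^2,\qquad \tr B=2Av .
\]
Hence $S:=H-tB$ has trace $-(p-2+2t)Av=-nr\,Av$, and
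\[
 |H|^2-4t|v|^2+2t^2\bigl(|v|^2+|Av|^2\bigr)=|S|^2\ge\frac1n|\tr S|^2=nr^2|Av|^2 .
\]
The inequality here is Cauchy--Schwarz. It is an equality exactly when $S_{ij}=\frac1n\delta_{ij}\tr S$, which is \eqref{eq:equality}.
\end{proof}

\begin{theorem}[Gastel--Mazowiecka--Mi\'skiewicz \cite{GMM}]\label{thm:Kato}
Let $p>1$, and let $u\colon\cM\to\cN$ be a $p$-harmonic map between smooth Riemannian manifolds of dimensions $n\ge2$ and $d\ge2$. If $\nabla u(q)\ne0$, then
\begin{equation}\label{eq:Kato}
 \kappa(p,n)\,|\nabla|\nabla u||^2\le|\nabla^2u|^2\qquad\text{at } q,
\end{equation}
with $\kappa(p,n)$ given by \eqref{eq:kappa}. The constant is sharp: for every $q\in\cM$, some smooth map satisfies the $p$-harmonic equation at $q$ and makes the two sides of \eqref{eq:Kato} equal and nonzero.
\end{theorem}

\begin{remark}
The adjacent branches of \eqref{eq:kappa} agree at $p_*$ and at $\sqrt{2n}$, so it does not matter where the endpoints are placed. For $n=2$ both endpoints equal $2$, and the middle range is empty.
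\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:Kato}]
We apply Lemma~\ref{lem:square} with a choice of $t$ and $r$ depending on $p$.

\textsc{Case 1:} $1<p\le p_*$. Take $r=\frac{p-1}{n-1}$ and $t=\frac{1+r}2$. The condition $p\le p_*$ says that $\sqrt{2n}\,r\le1+r=2t$, so $nr^2-2t^2\le0$. We may therefore replace $|Av|$ by $|v|$ in \eqref{eq:square}, which gives the constant
\[
 4t(1-t)+nr^2=1+(n-1)r^2=1+\frac{(p-1)^2}{n-1}.
\]

\textsc{Case 2:} $p_*<p<\sqrt{2n}$, so that $n\ge3$. Take $t=\frac{p-2}{\sqrt{2n}-2}$ and $r=\sqrt{2/n}\;t$. Then $nr^2-2t^2=0$, and \eqref{eq:square} gives the constant
\[
 4t-2t^2=2-2(1-t)^2=2-\frac{(p-\sqrt{2n})^2}{(\sqrt n-\sqrt2)^2}.
\]

\textsc{Case 3:} $p\ge\sqrt{2n}$. Take $t=1$ and $r=\frac pn$. Then $nr^2-2t^2=\frac{p^2}n-2\ge0$, and dropping the last term of \eqref{eq:square} gives the constant $2$.

This proves \eqref{eq:Kato}.

\medskip

For sharpness, keep these values of $t$ and $r$, and choose $a\in[0,1]$ with
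\begin{equation}\label{eq:a}
 t+(t-r)a=1 .
\end{equation}
In Case 1 take $a=1$, and in Case 3 take $a=0$. In Case 2, the identity $p_*-2=\sqrt{n/2}\cdot\frac{\sqrt{2n}-2}{\sqrt{2n}-1}$ shows that $(2-\sqrt{2/n})^{-1}<t<1$, that is,
\begin{equation}\label{eq:between}
 t<1<2t-r ,
\end{equation}
so \eqref{eq:a} has a solution $a\in(0,1)$. Now define $A,P\colon\R^n\to\R^d$ by
\begin{equation}\label{eq:P}
 Ax:=(\sqrt a\,x_1,\sqrt{1-a}\,x_2,0,\dots,0),\qquad
 P(x):=(1+tx_1)Ax-\frac r2|x|^2Ae_1 .
\end{equation}
At the origin, $P$ has gradient $A$, of norm one, and Hessian
\[
 H_{ij}=t(\delta_{1i}A_j+\delta_{1j}A_i)-r\,\delta_{ij}A_1 .
\]
By the chain rule and \eqref{eq:a}, the vector $v=\nabla|\nabla P|(0)$ has components
\[
 v_i=\sum_j\langle A_j,H_{ij}\rangle=t\delta_{1i}+(t-r)\langle A_i,A_1\rangle=\delta_{1i}.
\]
So $v=e_1$. It follows that $\tr H=(2t-nr)A_1=-(p-2)Av$, which is the $p$-harmonic equation at the origin, and that $H$ has the form \eqref{eq:equality}. Thus \eqref{eq:square} is an equality. Nothing is lost in passing from \eqref{eq:square} to \eqref{eq:Kato}, because $|Av|^2=a$ equals $|v|^2=1$ in Case 1 and vanishes in Case 3. Hence both sides of \eqref{eq:Kato} equal $\kappa(p,n)$.

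For general $\cM$ and $\cN$, read $P$ in normal coordinates centered at $q$ and at any point of $\cN$, after multiplying it by a cutoff function equal to $1$ near the origin. At the centers the metrics are Euclidean and the Christoffel symbols vanish, so the computation is unchanged.
\end{proof}

\begin{remark}\label{rem:origin}
The choices above are easy to find. Since $0\le|Av|\le|v|$, Lemma~\ref{lem:square} gives for every $t$ the constant $\min\{4t-4t^2+nr^2,\ 4t-2t^2\}$, the smaller of two parabolas in $t$. We used the vertex of the first, a crossing point, and the vertex of the second. Geometrically, $t$ is a conformal weight: $S$ differs by a pure trace term from the Hessian of $u$ with respect to the metric $|\nabla u|^{2t}g$, where $g$ is the metric of $\cM$.
\end{remark}

\section{Application to the case of equality}\label{sec:equality}

In the first and third ranges of \eqref{eq:kappa}, the authors of \cite{GMM} give explicit $p$-harmonic maps attaining the constant. They expect that the middle range, too, is optimal in more than the pointwise sense. The next statement shows to what extent this is true. It is not needed for Theorem~\ref{thm:Kato}.

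\begin{proposition}
Let $n,d\ge2$ and $p>1$.
\begin{enumerate}
\item[(a)] There is a real-analytic $p$-harmonic map from a neighborhood of $0\in\R^n$ into $\R^d$ for which the two sides of \eqref{eq:Kato} are equal and nonzero at $0$.
\item[(b)] Let $p_*<p<\sqrt{2n}$, and let $u\colon\cM\to\cN$ be smooth and $p$-harmonic, with $\nabla u\ne0$, on an open set $U$. If \eqref{eq:Kato} is an equality at every point of $U$, then $\nabla^2u=0$ on $U$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) In the Euclidean equation $\tr H+(p-2)Av=0$, the derivative $\partial_{nn}u$ is multiplied by the matrix $I+(p-2)A_n\otimes A_n$, whose eigenvalues are at least $\min\{1,p-1\}>0$. Where $\nabla u\ne0$, the equation is therefore equivalent to
\[
 \partial_{nn}u=F\bigl(\nabla u,(\partial_{ij}u)_{(i,j)\ne(n,n)}\bigr)
\]
with $F$ real-analytic. By the Cauchy--Kovalevskaya theorem \cite[Chapter~1]{Folland}, such a system has an analytic solution near $0$ for any analytic values of $u$ and $\partial_nu$ on $\{x_n=0\}$ that lie in the domain of $F$. Take the values of the polynomial $P$ from \eqref{eq:P}. The data force all derivatives of $u$ and $P$ of order at most two to agree at $0$, except possibly $\partial_{nn}$. This one agrees too, since both maps satisfy the equation at $0$. So $u$ inherits the equality from $P$.

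(b) Let $t,r,a$ be the constants of Case 2. Since $|H|^2=\kappa(p,n)|v|^2$, it suffices to show that $v=0$ on $U$. Suppose not, and work on the open set where $e:=v/|v|$ is defined. In Case 2 the inequalities \eqref{eq:square} and \eqref{eq:Kato} coincide, so \eqref{eq:equality} holds at every point. Inserting it into the second formula of \eqref{eq:facts} gives $v=tv+(t-r)A^TAv$. By \eqref{eq:a}, this means that $A^TAe=ae$. In particular,
\[
 |\nabla u\cdot e|^2=a\,|\nabla u|^2
\]
identically. Differentiating along $e$ and dividing by $2|\nabla u|$, we get
\[
 \langle Ae,\nabla^2u(e,e)\rangle+|\nabla u|\,\langle Ae,A\nabla_ee\rangle=a|v| .
\]
The second term vanishes, because $\langle Ae,A\nabla_ee\rangle=a\langle e,\nabla_ee\rangle=0$. By \eqref{eq:equality} we have $\nabla^2u(e,e)=(2t-r)|v|Ae$, so the first term is $(2t-r)a|v|$. As $a>0$, we obtain $2t-r=1$, contrary to \eqref{eq:between}.
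\end{proof}

\end{document}
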